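\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\usepackage{mathrsfs}
\usepackage[margin=3cm]{geometry}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]

\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\dd{\mathrm{d}}
\newcommand\dlog{\operatorname{dlog}}
\newcommand\LL{\mathscr L}
\newcommand\Sg{\mathfrak S}
\newcommand\cS{\mathcal S}
\newcommand\tS{\widetilde{\mathcal S}}
\newcommand\cR{\mathcal R}
\newcommand\cN{\mathcal N}
\newcommand\cQ{\mathcal Q}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
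\newcommand\Ap{\tilde{\mathbf A}^+}
\newcommand\Et{\tilde{\mathbf E}}
\newcommand\Eproof{\hfill{\large $\square$}\par\medskip}

\title{A short proof of the explicit formula \\ for the Hilbert symbol of a formal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abrashkin extended the Br\"uckner--Vostokov formula to formal groups of finite height over the Witt vectors, and Tavares Ribeiro proved that it remains valid without any assumption on roots of unity. We give a short proof of this theorem, for all odd primes and in all dimensions. The symbol of a uniformizer is read off from Witt's residue formula. The general case follows because a change of variable modifies the integrand by an exact differential. The proof uses no $(\varphi,\Gamma)$-modules, no cup products and no comparison or duality theorem for $p$-adic periods.
\end{abstract}

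\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

\subsection{Explicit formulas for the Hilbert symbol}

Let $p$ be an odd prime, $k$ a finite field of characteristic $p$, $W=W(k)$ and $K_0=W[1/p]$. Let $K/K_0$ be a totally ramified extension of degree $e$, with uniformizer $\pi$. We normalize the reciprocity map $r_K$ so that uniformizers lift the arithmetic Frobenius.

Let $F$ be a commutative formal group law over $W$, of dimension $d$ and finite height $h$. Fix $M\geq1$ and assume that the points of $F[p^M]\simeq(\Z/p^M\Z)^h$ are rational over $K$. The Hilbert symbol of $a\in K^\times$ and $b\in F(\mathfrak m_K)$ is
$$(a,b)_{F,M}=r_K(a)(b_1)-_Fb_1\in F[p^M],\qquad\text{where }[p^M]b_1=b .$$

For the multiplicative group, Br\"uckner \cite{Br} and Vostokov \cite{Vo1} expressed this symbol as the trace of a residue. Abrashkin \cite{Ab2} found the corresponding formula for an arbitrary $F$ and proved it when $\mu_{p^M}\subset K$. Vostokov and Demchenko \cite{VD} dispensed with this condition for $d=1$. In arbitrary dimension, an argument of Benois is outlined in \cite[\S6.6]{He}, and a complete proof was given by Tavares Ribeiro \cite{TR}. Both view the symbol as a cup product and compute it in a complex attached to the extension $K(\mu_{p^\infty},\pi^{1/p^\infty})/K$. The survey \cite{Vo2} describes the earlier history.

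\subsection{The formula for a formal group}\label{data}

Put $\Sg=W[[Y]]$. On series over $K_0$, let $\varphi$ act by the Frobenius on the coefficients and by the $p$-th power on the variables.

Let $l\in K_0[[\mathbf X]]^d$, $\mathbf X=(X_1,\dots,X_d)$, be a vectorial logarithm of $F$ with linear part in $GL_d(W)$. The formula depends on a matrix $\cE\in GL_h(W)$. Write
$$\cE^{-1}=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
\cA'=\sum_{j\geq0}(D\varphi)^jC\varphi,\qquad
\cA=A\varphi+B\varphi\cA',$$
where $A$ has size $d\times d$. Thus $\cA$ and $\cA'$ are series in $\varphi$ without constant term, whose coefficients are matrices over $W$. All that we require of $\cE$ is Honda's condition
\begin{equation}\label{type}
\Big(1-\frac{\cA}p\Big)l\in W[[\mathbf X]]^d .
\end{equation}
The matrix of the divided Frobenius on the Dieudonn\'e module of $F$ has this property \cite{Ho,Fo1}. In \cite[\S2.1.2]{TR} this matrix is used, with coordinates on $F$ for which the series in \eqref{type} is $\mathbf X$.

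For $x\in F(Y\Sg)$ we have $l(x)\in K_0[[Y]]^d$, and we put $m(x)=\frac{\cA'}p(l(x))$. As in \cite[\S2.4.1]{TR}, the operators are applied after substituting $x$; the remark at the end of the paper explains why this matters. Choose a basis $(o^1,\dots,o^h)$ of $F[p^M]$ and elements $\hat o^i\in F(Y\Sg)$ with $\hat o^i(\pi)=o^i$. The approximated period matrix is
$$V=p^M\begin{pmatrix}l(\hat o^1)&\dots&l(\hat o^h)\\ m(\hat o^1)&\dots&m(\hat o^h)\end{pmatrix}.$$
We shall see that it is invertible over the ring of Laurent series converging on the annulus $\frac1{pe}<v_p(Y)\leq\frac{p-1}{pe}$. Finally, for $\alpha\in\Sg[1/Y]^\times$, put
$$\LL(\alpha)=\frac1p\log\frac{\alpha^p}{\varphi(\alpha)}\in\Sg,\qquad \dlog\alpha=\frac{\dd\alpha}{\alpha}.$$
The result to be proved is \cite[Theorem 2.1]{TR}.

\begin{thm}[Abrashkin, Tavares Ribeiro]\label{intro}
For $\alpha\in\Sg[1/Y]^\times$ and $\beta\in F(Y\Sg)$, the coordinate vector of $(\alpha(\pi),\beta(\pi))_{F,M}$ in the basis $(o^1,\dots,o^h)$ is the reduction modulo $p^M$ of
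$$\Tr_{W/\Z_p}\Res V^{-1}\left(
\begin{pmatrix}(1-\frac{\cA}p)(l(\beta))\\0\end{pmatrix}\dlog\alpha
-\LL(\alpha)\,\dd\begin{pmatrix}\frac{\cA}p(l(\beta))\\ m(\beta)\end{pmatrix}\right).$$
\end{thm}

\subsection{The strategy}

The group $\Sg[1/Y]^\times$ is generated by the elements $\alpha\in Y\Sg^\times$. Such an $\alpha$ can serve as the variable in place of $Y$, with the Frobenius $\alpha\mapsto\alpha^p$, and for this Frobenius the term containing $\LL$ vanishes. The integrands attached to the two variables differ by the differential of an integral series (Lemma \ref{change}). Since $p^M$ divides $\dd V$, an integration by parts shows that the residues agree modulo $p^M$. Hence only the case $\alpha=Y$ has to be computed. That case takes place over $K(\pi^{1/p^\infty})$, from which $\pi$ is a universal norm, and it follows from Witt's formula in the field of norms. Roots of unity play no role.

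Several of these ideas are old. Reduction to a uniformizer and invariance under change of variable belong to Vostokov's method \cite{Vo1}. Comparing two Frobenius lifts by a Taylor expansion is familiar from crystalline and syntomic cohomology, which Kato \cite{Ka} applied to the classical formula. The passage to Witt's formula is due to Fontaine \cite{Fo3} for the cyclotomic tower and to Abrashkin \cite{Ab1,Ab2} for the tower used here; Proposition \ref{prime} is a version of Abrashkin's comparison. Bounds on $V^{-1}$ and on its derivative are also used in \cite{Ab2,TR}. None of these results on formal groups is assumed below.

Three devices keep the proof short. We allow $m(x)$ to be modified by an integral series, so that the same matrix $V$ serves for every choice of variable. We bound $V^{-1}$ by reducing its Frobenius equation modulo $p$, in place of comparing it with the periods of the dual group. And we divide by $V$ only among ordinary Laurent series, extending the result to Fontaine's ring by linearity; this removes the rings $\mathcal G_{[b,a]}$ of \cite{TR} and their topology.

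\subsection{Organization of the paper}

The first part does not involve $F$. It contains the change of variable lemma and recalls the results we import: the basic properties of Fontaine's ring $\Ap$, and Witt's formula transported to $K$ by the field of norms. In the second part we invert $V$, compute the symbol of a uniformizer, and deduce the theorem.

\section{Laurent series and the Witt symbol}

\subsection{Notation}

Write the minimal polynomial of $\pi$ over $K_0$ as $E=Y^e+pc$, with $c\in\Sg^\times$. Put $e_0=e/(p-1)$, so that $e_0\leq e/2$. We abbreviate $\Tr_{W/\Z_p}$ to $\Tr$.

Choose $\pi_0=\pi,\pi_1,\dots$ in $\overline K$ with $\pi_{n+1}^p=\pi_n$. Put $K_\pi=\bigcup_nK(\pi_n)$ and $G_\pi=\Gal(\overline K/K_\pi)$. Let $\Et^+=\varprojlim_{x\mapsto x^p}\mathcal O_{\C_p}/p$, let $\Et$ be its fraction field, and let $\Ap=W(\Et^+)$. We embed $\Sg$ in $\Ap$ by sending $Y$ to the Teichm\"uller representative of $\bar Y=(\pi_n)_n$. This embedding commutes with $\varphi$, and $G_\pi$ fixes its image.

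We use the following standard facts \cite{Fo2}. The sequence $(p,Y)$ is regular in $\Ap$, and $\Ap$ is $(p,Y)$-adically complete. There is a continuous, Galois equivariant surjection $\theta:\Ap\to\mathcal O_{\C_p}$ of $W$-algebras, with kernel $E\Ap$, such that $\theta(\varphi^{-n}(Y))=\pi_n$.

\subsection{The rings $\cR_I$ and $\cS_r$}

For a real number $s>0$ and a Laurent series $x=\sum_{n\in\Z}x_nY^n$ over $K_0$, put
$$v_s(x)=\inf_n\,(s\,v_p(x_n)+n).$$
Thus $v_s(p)=s$ and $v_s(Y)=1$. For an interval $I$, let $\cR_I$ be the ring of series such that $s\,v_p(x_n)+n\to\infty$ as $|n|\to\infty$, for every $s\in I$. It is complete for the family of valuations $(v_s)_{s\in I}$. The Frobenius maps $\cR_I$ to $\cR_{pI}$, and $v_{ps}(\varphi x)=p\,v_s(x)$. We put $\Res(x\,\dd Y)=x_{-1}$.

The valuation of a matrix is the minimum of those of its entries. If a square matrix $x$ satisfies $v_s(x)>0$ for all $s\in I$, the geometric series shows that $1+x$ is invertible over $\cR_I$ and that $v_s((1+x)^{-1})\geq0$.

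The ring in Theorem \ref{intro} is
$$\cR=\cR_{[pe_0,\,pe[}\,,\qquad\text{and we put}\qquad v(x)=\inf_{pe_0\leq s<pe}v_s(x).$$
As $(p-1)e$ is interior to this interval, $\cR$ is contained in the ring $\mathcal G_{Y,[p-1,p-1[}\otimes\Q_p$ in which $V$ is inverted in \cite{TR}. The two meanings of $V^{-1}$ therefore agree.

We need a single integrality criterion. For $x\in\cR$,
\begin{equation}\label{crit}
v(x)>-pe\quad\Longrightarrow\quad x_n\in W\text{ for all }n\leq0 .
\end{equation}
Indeed, letting $s$ tend to $pe$ gives $pe\,v_p(x_n)\geq v(x)-n>-pe$.

For an integer $r\geq1$, let $\cS_r$ be the $p$-adic completion of $\Sg[Y^r/p]$. It consists of the power series $x\in\cR_{\{r\}}$ with $v_r(x)\geq0$. We have $\cS_r=\Sg+\frac{Y^r}p\cS_r$, and $v_s\geq0$ on $\cS_r$ for $s\leq r$. Only $\cS_{2e}$ and $\cS:=\cS_{pe}$ will occur; note that $\varphi(\cS_{2e})\subset\cS\subset\cS_{2e}$. Since $E^2\in p\cS_{2e}$ and $E^p\in p\cS$, while $2v_p(n)\leq n-1$ and $p\,v_p(n)\leq n$, we have
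\begin{equation}\label{powers}
\frac{E^{n-1}}n\in\cS_{2e},\qquad \frac{E^n}n\in\cS\qquad(n\geq1).
\end{equation}
Moreover $\varphi(E)/p=\varphi(c)+Y^{pe}/p\in\cS$.

Let $\tS$ be the $p$-adic completion of $\Ap[Y^{pe}/p]$. It has no $p$-torsion, it carries actions of $\varphi$ and $G_\pi$, and it receives maps from $\Ap$ and $\cS$, which we omit from the notation. As $(p,Y)$ is a regular sequence, $R[Y^{pe}/p]=R[T]/(pT-Y^{pe})$ both for $R=\Sg$ and for $R=\Ap$. Consequently
\begin{equation}\label{tensor}
\tS/p^M=\Ap\otimes_{\Sg}\cS/p^M .
\end{equation}

\subsection{Change of variable}\label{variable}

Let $\alpha\in Y\Sg^\times$. Then $\Sg=W[[\alpha]]$, and $v_s(\alpha^n)=n$ for $n\in\Z$. Hence the substitution $Y\mapsto\alpha$, whose inverse is of the same form, is an automorphism of $\cR$ preserving each $v_s$. The form $\alpha^n\dd\alpha$ is exact for $n\neq-1$, and $\Res\dlog\alpha=1$. So neither $\cR$ nor $\Res$ changes if we take $\alpha$ as the variable. The Frobenius does change: it becomes the endomorphism $\varphi_\alpha$ of $K_0[[Y]]=K_0[[\alpha]]$ which agrees with $\varphi$ on $K_0$ and sends $\alpha$ to $\alpha^p$.

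\begin{lem}\label{change}
Let $f\in YK_0[[Y]]$ satisfy $\dd f/\dd Y\in\Sg$. Then $(\varphi_\alpha-\varphi)f\in pY\Sg$, and there is $H\in p\Sg$ such that
$$(\varphi_\alpha-\varphi)(f)\dlog\alpha-\LL(\alpha)\,\dd\varphi(f)=\dd H .$$
\end{lem}
\emph{Proof:} Put $L=\LL(\alpha)$, so that $\alpha^p=\varphi(\alpha)\exp(pL)$. Suppose first that $f=\alpha^j/j$ with $j\geq1$. Then
$$(\varphi_\alpha-\varphi)f=\varphi(\alpha)^j\,\frac{\exp(pjL)-1}j\in pY^j\Sg .$$
Define
$$H=\frac{\alpha^{pj}-\varphi(\alpha)^j}{pj^2}-L\,\varphi(f)
=\varphi(\alpha)^j\sum_{n\geq2}\frac{p^{n-1}j^{n-2}}{n!}L^n .$$
It belongs to $pY^j\Sg$, since $v_p(n!)\leq n-2$ for $n\geq2$ and $p$ odd. From $\dlog\varphi(\alpha)=p(\dlog\alpha-\dd L)$ we get
$$\dd H=\varphi_\alpha(f)\dlog\alpha-\varphi(f)(\dlog\alpha-\dd L)-\varphi(f)\,\dd L-L\,\dd\varphi(f),$$
which is the required identity. A general $f$ is of the form $\sum_{j\geq1}w_j\alpha^j/j$ with $w_j\in W$. We multiply the identities above by $\varphi(w_j)$ and sum them $Y$-adically. \Eproof

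\subsection{The Witt symbol}

\begin{thm}[Witt, Fontaine--Wintenberger, Laubie]\label{witt}
There is an element $g\in G_\pi$ which induces $r_K(\pi)$ on $K^{\mathrm{ab}}$ and has the following property. If $x=\sum x_nY^n\in W_M(k)((Y))$ and if $b\in W_M(\Et)$ satisfies $(\varphi-1)b=x$, then
$$(g-1)b=\Tr(x_0)\in\Z/p^M\Z .$$
\end{thm}

This combines three classical results. The field of norms of $K_\pi/K$ is $k((\bar Y))\subset\Et$, and the action on $\Et$ identifies $G_\pi$ with its absolute Galois group \cite{Win}. The reciprocity maps of $k((\bar Y))$ and of $K$ are compatible with the norm map $k((\bar Y))^\times\to K^\times$ (\cite{La}; see also \cite{AJ}). Since $p$ is odd, the sequence $(\pi_n)$ is norm compatible, so this map sends $\bar Y$ to $\pi$, and we take for $g$ a lift of $r_{k((\bar Y))}(\bar Y)$. Finally, Witt's formula \cite{Witt} for the pairing of $x$ with $\bar Y$ reads $(g-1)b=\Tr\Res(x\dlog Y)$.

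\section{Formal groups}

\subsection{Extended logarithms}

The differentials of the coordinates of $l$ form a basis of the invariant differentials of $F$, so the Jacobian matrix of $l$ lies in $GL_d(W[[\mathbf X]])$. By Euler's identity, the part of degree $n$ of $l$ has coefficients in $\frac1nW$. By repeated differentiation, that of the inverse series $l^{-1}$ has coefficients in $\frac1{n!}W$. In particular $l$ is injective on $F(p\mathcal O_K)$, and this group has no torsion.

On column vectors of length $h$, define the semilinear operator
$$\Phi=\cE^{-1}\diag(p^{-1}I_d,\,I_{h-d})\,\varphi .$$
In this paragraph, $(R,\varpi,S)$ denotes either $(\Sg,Y,\cS)$ or $(\Ap,\varphi^{-j}(Y),\tS)$ for some $j\geq0$. In both cases $\varphi(\varpi)=\varpi^p$, and a power of $\varpi$ lies in $pS$. Hence for $x\in F(\varpi R)$ the series $l(x)$ converges to an element of $(\varpi S[1/p])^d$, and $\varphi^u(l(x))$ tends to $0$ as $u\to\infty$. We can therefore define
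$$m(x)=\frac{\cA'}p(l(x)),\qquad \lambda(x)=\begin{pmatrix}l(x)\\ m(x)\end{pmatrix}\in S[1/p]^h .$$
The map $\lambda$ is a $G_\pi$-equivariant homomorphism, compatible with the inclusion $\Sg\subset\Ap$.

\begin{lem}\label{integral}
For $x\in F(\varpi R)$ we have
$$\Phi\lambda(x)=\begin{pmatrix}\frac{\cA}p(l(x))\\ m(x)\end{pmatrix}
\qquad\text{and}\qquad(1-\Phi)\lambda(x)\in(\varpi R)^h .$$
If $R=\Sg$, then moreover $\dd\lambda(x)/\dd Y\in\Sg^h$.
\end{lem}
\emph{Proof:} The first equality expresses the relations $\cA=A\varphi+B\varphi\cA'$ and $\cA'=C\varphi+D\varphi\cA'$.

For the second assertion we use the usual congruence of Honda's theory. Let $l_u$ be obtained by applying $\varphi^u$ to the coefficients of $l$. The coordinates of $\varphi^u(x)-x^{p^u}$ lie in $p\varpi^{p^u}R$. The partial derivatives of $l_u$ are integral and $p^n/n!\in p\Z_p$ for $n\geq1$, so Taylor's formula gives
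\begin{equation}\label{taylor}
\varphi^u(l(x))-(\varphi^ul)(x)=l_u(\varphi^ux)-l_u(x^{p^u})\in(p\varpi^{p^u}R)^d .
\end{equation}
Summing over $u$, we see that $(1-\frac{\cA}p)(l(x))$ is congruent modulo $\varpi R$ to the value at $x$ of the series \eqref{type}. This series is integral and has no constant term.

Finally, if $R=\Sg$, then $l(x)$ has an integral derivative. The operator $\varphi/p$ preserves this property, because $\frac{\dd}{\dd Y}(\varphi(f)/p)=Y^{p-1}\varphi(\dd f/\dd Y)$. \Eproof

Put
$$\Delta=\diag(EI_d,\,I_{h-d}),\qquad
Q=\cE^{-1}\diag\Big(\frac{\varphi(E)}pI_d,\,I_{h-d}\Big),\qquad
\cN=\cS^h\cap\Delta\,\cS_{2e}^h .$$
Then $Q\in M_h(\cS)$ and $\Phi(\Delta u)=Q\varphi(u)$, so that $\Phi(\cN)\subset\cS^h$. Let $\widetilde\cN$ be the $\Ap$-submodule of $\tS^h$ generated by $\cN$ and $p^{M+1}\tS^h$.

\begin{lem}\label{kernel}
Let $z\in F(\varpi R)$ satisfy $\theta(z)=0$. Then $\lambda(z)\in Y\cN$ if $R=\Sg$, and $\lambda(z)\in\widetilde\cN$ if $R=\Ap$.
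\end{lem}
\emph{Proof:} As $\theta(\varpi)\neq0$, the coordinates of $z$ lie in $E\varpi R$. Hence
$$l(z)=\sum_{n\geq1}\frac{E^n}n\,\varpi^nw_n\qquad\text{with }w_n\in R^d .$$
By \eqref{powers}, $E^n/n\in\cS\cap E\cS_{2e}$, and so $\varphi(E^n/n)\in p\cS$. It follows that $\varphi(l(z))/p$, and then $m(z)$, have coordinates in $\varpi S$. Both assertions follow, since $\varpi^n$ tends to $0$ $p$-adically in $S$. \Eproof

The vector $\lambda(x)$ depends on the Frobenius. The following notion will turn out not to.

\begin{dfn}\label{ext}
An \emph{extended logarithm} of $x\in F(Y\Sg)$ is a vector $\ell\in(YK_0[[Y]])^h$ whose first $d$ coordinates are $l(x)$ and such that $(1-\Phi)\ell\in(Y\Sg)^h$.
\end{dfn}

The extended logarithms of $x$ are exactly the vectors
\begin{equation}\label{extform}
\ell=\lambda(x)+\begin{pmatrix}0\\ y\end{pmatrix},\qquad y\in(Y\Sg)^{h-d}.
\end{equation}
Indeed, $\lambda(x)$ is one by Lemma \ref{integral}, we have $(1-\Phi)\binom0y=\binom{-B\varphi y}{(1-D\varphi)y}$, and the inverse $\sum_j(D\varphi)^j$ of $1-D\varphi$ on series without constant term preserves integrality. In particular, every extended logarithm has an integral derivative.

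\subsection{The approximated period matrix}\label{period}

From now on, $\Lambda$ is any matrix whose columns are extended logarithms of $\hat o^1,\dots,\hat o^h$, and $V=p^M\Lambda$. The matrix of the introduction is a special case. By \eqref{extform} and Lemma \ref{kernel} applied to $[p^M]\hat o^i$, the columns of $V$ lie in $Y\cN$. Thus
\begin{equation}\label{frob}
V=\Delta U,\qquad \Phi V=Q\varphi(U),\qquad V=\Phi V+p^MN,
\end{equation}
with $U\in YM_h(\cS_{2e})$ and $N=(1-\Phi)\Lambda\in YM_h(\Sg)$.

\begin{prop}\label{inverse}
The matrix $U$ is invertible over $\cR_{[e_0,pe_0]}$. The matrices $V$ and $\Phi V$ are invertible over $\cR$, and
$$v(V^{-1})\geq-\frac{pe}2,\qquad v\big((\Phi V)^{-1}\big)\geq-\frac{pe}2 .$$
\end{prop}
\emph{Proof:} Write $U=U_0+p^{-1}Y^{2e+1}U_1$, with $U_0\in YM_h(\Sg)$ and $U_1\in M_h(\cS_{2e})$. A bar denotes reduction modulo $p$.

\medskip
\emph{Step 1: the columns of $\bar U_0$ are $\F_p$-linearly independent modulo $Y^e$.}
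Suppose that $a\in\Z^h$ satisfies $\bar U_0a\equiv0\bmod Y^e$, and put $x=[p^{M-1}]\sum_i[a_i]\hat o^i$, the sum being taken in $F(Y\Sg)$. The first $d$ coordinates of $Va=\Delta Ua$ form the vector $p\,l(x)$. Modulo $Y^e$, both $E$ and $Ua$ are divisible by $p$. Hence $l(x)\equiv py\bmod Y^e$ for some $y\in(Y\Sg)^d$. Then $x\equiv l^{-1}(py)\bmod Y^e$, and $l^{-1}(py)\in(p\Sg)^d$. So the torsion point $x(\pi)=[p^{M-1}]\sum_i[a_i]o^i$ lies in $F(p\mathcal O_K)$. It is therefore zero, which means that $p$ divides $a$.

\medskip
\emph{Step 2: inversion in characteristic $p$.}
We replace an approximate solution of a Frobenius equation by an exact one, as is customary in Fontaine--Laffaille theory \cite{FL}. Truncating \eqref{frob} at $Y^{2e}$ and reducing modulo $p$ gives
$$\bar\Delta\bar U_0\equiv\bar Q_0\,\varphi(\bar U_0)\bmod Y^{2e},\qquad
Q_0=\cE^{-1}\diag(\varphi(c)I_d,\,I_{h-d}).$$
So $P=\bar\Delta^{-1}\bar Q_0$ has entries in $Y^{-e}k[[Y]]$, and $P\varphi(\bar U_0)\equiv\bar U_0\bmod Y^e$. The additive map $P\varphi$ sends $Y^nM_h(k[[Y]])$ into $Y^{pn-e}M_h(k[[Y]])$, and $pn-e>n$ for $n\geq e$. The iterates $(P\varphi)^n(\bar U_0)$ thus converge to a matrix $Z$ with
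$$Z=P\varphi(Z),\qquad Z\equiv\bar U_0\bmod Y^e .$$
By Step 1 the columns of $Z$ are independent over $\F_p$. They are then independent over $k((Y))$. Indeed, take a shortest relation between them, with one coefficient equal to $1$. Applying $P\varphi$ and subtracting shows that each coefficient equals its $p$-th power, hence lies in $\F_p$.

So $Z$ is invertible over $k((Y))$. Let $\nu$ be the order of the pole of $Z^{-1}$. The equation $\varphi(Z^{-1})=Z^{-1}P$ gives $p\nu\leq\nu+e$, that is, $\nu\leq e_0$.

\medskip
\emph{Step 3: inversion of $U$.}
Lift $Z^{-1}$ to $Z'\in Y^{-\nu}M_h(\Sg)$. The entries of $UZ'-1$ lie in
$$Y^{-\nu}\big(pY\Sg+Y^e\Sg+p^{-1}Y^{2e+1}\cS_{2e}\big).$$
For $e_0\leq s\leq pe_0=e+e_0$, the inequality $2e_0\leq e$ gives
$$v_s(UZ'-1)\geq\min(s+1,\ e,\ 2e+1-s)-e_0>0 .$$
Hence $U$ is invertible over $\cR_{[e_0,pe_0]}$, and $U^{-1}=Z'(UZ')^{-1}$ satisfies $v_s(U^{-1})\geq-e_0$ on this interval.

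\medskip
\emph{Step 4: inversion of $V$.}
Since $p^2e_0>pe$, applying $\varphi$ shows that $\varphi(U)$ is invertible over $\cR$, with $v(\varphi(U)^{-1})\geq-pe_0$. As $v_s(Y^{pe}/p)>0$ for $s<pe$, the matrix $Q$ is invertible over $\cR$, with $v(Q^{-1})\geq0$. So $\Phi V=Q\varphi(U)$ is invertible and $v((\Phi V)^{-1})\geq-pe_0$. For $s\geq pe_0$ we have $v_s(p^MN)\geq s+1>pe_0$. Therefore $V=\Phi V+p^MN$ is invertible too, and $v(V^{-1})\geq-pe_0\geq-pe/2$. \Eproof

\subsection{The Hilbert symbol of a uniformizer}

\subsubsection{Division by the period matrix}

Consider the $\Ap$-module
$$\cQ=W_M(\Et)/Y\,W_M(\Et^+),$$
on which $\varphi$ and $G_\pi$ act. The map $\Z/p^M\Z\to\cQ$ is injective, since $Y$ maps to zero in $W_M(\bar k)$.

For $x\in\cS^h$, Proposition \ref{inverse} and \eqref{crit} show that the coefficients of $V^{-1}x$ in degrees $n\leq0$ are integral. They tend to $0$ as $n\to-\infty$. So the part of degree $\leq0$ of $V^{-1}x$ reduces modulo $p^M$ to a vector of polynomials in $Y^{-1}$. Let $\Pi(x)$ be its class in $\cQ^h$. The map $\Pi$ is $\Sg$-linear, because the series with only terms of positive degree are stable under multiplication by $\Sg$. By \eqref{tensor}, it extends to an $\Ap$-linear, $G_\pi$-equivariant map
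$$\Pi:\tS^h\longrightarrow\cQ^h .$$
By construction, $\Pi$ vanishes on $p^M\tS^h$, and $\Pi(Va)=a$ for $a\in\Z^h$.

\begin{lem}\label{commute}
For $x\in\widetilde\cN$ we have $\Phi x\in\tS^h$ and $\Pi(\Phi x)=\varphi(\Pi(x))$.
\end{lem}
\emph{Proof:} The operator $\Phi$ is semilinear and maps $p^{M+1}\tS^h$ into $p^M\tS^h$. We may thus assume that $x=\Delta u\in\cN$, with $u\in\cS_{2e}^h$. Computing in $\cR_{\{pe_0\}}$ shows that the Laurent series $V^{-1}x$ and $U^{-1}u$ are equal. The latter has coordinates in $\cR_{[e_0,pe_0]}$, a ring which $\varphi$ maps into $\cR$. So, over $\cR$,
$$\varphi(V^{-1}x)=\varphi(U)^{-1}\varphi(u)=(\Phi V)^{-1}\Phi x
=V^{-1}\Phi x+p^M\,V^{-1}N(\Phi V)^{-1}\Phi x .$$
As $v(N)\geq1$, Proposition \ref{inverse} gives $v\big(V^{-1}N(\Phi V)^{-1}\Phi x\big)\geq1-pe$. By \eqref{crit}, the last term of the display vanishes modulo $p^M$ in degrees $\leq0$. \Eproof

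\subsubsection{Computation of the symbol}

\begin{prop}\label{prime}
Let $\ell$ be an extended logarithm of $\beta\in F(Y\Sg)$. The coordinate vector of $(\pi,\beta(\pi))_{F,M}$ in the basis $(o^1,\dots,o^h)$ is
$$\Tr\Res\big(V^{-1}(1-\Phi)(\ell)\dlog Y\big)\bmod p^M .$$
\end{prop}
\emph{Proof:} Choose $\beta_1\in F(\mathfrak m_{\overline K})$ with $[p^M]\beta_1=\beta(\pi)$. For $j$ large, its coordinates lie in $\pi_j\mathcal O_{\C_p}$. So $\beta_1=\theta(\xi)$ for some $\xi\in F(\varpi\Ap)$, where $\varpi=\varphi^{-j}(Y)$. Put
$$\mu=p^M\lambda(\xi)-\ell .$$
Lemma \ref{kernel}, applied to $[p^M]\xi-_F\beta$, and \eqref{extform} show that $\mu\in\widetilde\cN$. By Lemma \ref{integral},
\begin{equation}\label{first}
(\Phi-1)\mu\equiv(1-\Phi)\ell\mod p^M\tS^h .
\end{equation}
Let $g$ be as in Theorem \ref{witt}, and let $a\in\Z^h$ represent the coordinates of the symbol, so that $g\beta_1-_F\beta_1=\sum_i[a_i]o^i$. Then $g\xi-_F\xi=\sum_i[a_i]\hat o^i+_Fz$ with $\theta(z)=0$. We have $\lambda(z)\in\tS^h$ by Lemma \ref{kernel}, and $g$ fixes $\ell$. Hence, using \eqref{extform} for the columns of $\Lambda$,
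\begin{equation}\label{second}
(g-1)\mu=p^M\lambda(g\xi-_F\xi)\equiv Va\mod p^M\tS^h .
\end{equation}
Let $x\in W_M(k)[Y^{-1}]^h$ be the reduction of the part of degree $\leq0$ of $V^{-1}(1-\Phi)\ell$. Applying $\Pi$ to \eqref{first} and \eqref{second}, and using Lemma \ref{commute}, we obtain in $\cQ^h$
$$(\varphi-1)\Pi(\mu)=x,\qquad(g-1)\Pi(\mu)=a .$$
The operator $\varphi-1$ is bijective on $YW_M(\Et^+)$, with inverse $-\sum_{n\geq0}\varphi^n$. So $\Pi(\mu)$ has a representative $b\in W_M(\Et)^h$ for which $(\varphi-1)b=x$ holds exactly. Theorem \ref{witt} gives $(g-1)b=\Tr(x_0)$. As $\Z/p^M\Z$ injects into $\cQ$, we conclude that $a=\Tr(x_0)$ in $(\Z/p^M\Z)^h$. \Eproof

\subsection{The explicit formula}

\subsubsection{Statement of the theorem}

We prove the formula for arbitrary extended logarithms. By Lemma \ref{integral}, Theorem \ref{intro} is the case where $\ell=\lambda(\beta)$ and the columns of $\Lambda$ are the $\lambda(\hat o^i)$.

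\begin{thm}\label{main}
Let $V=p^M\Lambda$ be as in Paragraph \ref{period}, let $\ell$ be an extended logarithm of $\beta\in F(Y\Sg)$, and let $\alpha\in\Sg[1/Y]^\times$. Put
$$\omega(\alpha)=(1-\Phi)(\ell)\dlog\alpha-\LL(\alpha)\,\dd(\Phi\ell).$$
Then $\Res(V^{-1}\omega(\alpha))\in W^h$, and its trace is congruent modulo $p^M$ to the coordinate vector of $(\alpha(\pi),\beta(\pi))_{F,M}$ in the basis $(o^1,\dots,o^h)$.
\end{thm}

\subsubsection{Proof of Theorem \ref{main}}

Since $(1-\Phi)\ell\in(Y\Sg)^h$ and $\ell$ has an integral derivative, $\omega(\alpha)$ belongs to $\Sg^h\dd Y$. The residue is then integral, by Proposition \ref{inverse} and \eqref{crit}. Both the symbol and $\omega(\alpha)$ are homomorphisms in $\alpha$, and $Y\Sg^\times$ generates the group $\Sg[1/Y]^\times=Y^{\Z}\times\Sg^\times$. We may therefore assume that $\alpha\in Y\Sg^\times$.

Take $\alpha$ as the variable and $\alpha(\pi)$ as the uniformizer. This does not change the evaluation map $\Sg\to\mathcal O_K$. By Paragraph \ref{variable}, it does not change $\cR$ or $\Res$ either. It replaces $\Phi$ by the operator $\Phi_\alpha$ formed with $\varphi_\alpha$. By the first assertion of Lemma \ref{change}, $\Phi_\alpha-\Phi$ maps $\ell$ and the columns of $\Lambda$ into $(Y\Sg)^h$. These vectors are thus still extended logarithms for the new variable. So Proposition \ref{prime} applies with the same $\ell$ and the same $V$, and the coordinate vector of $(\alpha(\pi),\beta(\pi))_{F,M}$ is
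$$\Tr\Res\big(V^{-1}(1-\Phi_\alpha)(\ell)\dlog\alpha\big)\bmod p^M .$$
By the second assertion of Lemma \ref{change}, applied to the coordinates of $\ell$, there is $H\in\Sg^h$ such that
$$\omega(\alpha)-(1-\Phi_\alpha)(\ell)\dlog\alpha
=(\Phi_\alpha-\Phi)(\ell)\dlog\alpha-\LL(\alpha)\,\dd(\Phi\ell)=\dd H .$$
It remains to see that $\Res(V^{-1}\dd H)\in p^MW^h$. Integrating by parts,
$$\Res(V^{-1}\dd H)=-\Res\big(\dd(V^{-1})\,H\big)=p^M\Res\big(V^{-1}\,\dd\Lambda\,V^{-1}H\big).$$
The last residue is the constant term of $w=YV^{-1}\frac{\dd\Lambda}{\dd Y}V^{-1}H$. The matrix $\dd\Lambda/\dd Y$ is integral, so Proposition \ref{inverse} gives $v(w)\geq1-pe$. By \eqref{crit}, this constant term is integral. \Eproof

\paragraph{Remark}
This remark concerns the meaning of $m(\beta)$ and is not used above. Let $m^*(x)$ be the result of substituting $x\in F(Y\Sg)$ in the power series $\frac{\cA'}pl\in K_0[[\mathbf X]]^{h-d}$. By \eqref{taylor}, $\binom{l(x)}{m^*(x)}$ is also an extended logarithm of $x$. So either $m$ or $m^*$ may be used to define $V$, and Theorem \ref{main} covers both choices for $\beta$. But the lower block of $(1-\Phi)\ell$ need not vanish for $m^*$, and Theorem \ref{intro} becomes false if one simply writes $m^*(\beta)$ for $m(\beta)$.

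To see this, take $M=1$, $l=\sum_nX^{p^{2n}}/p^n$, $\cE=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\beta=Y+Y^2$. Put $j=p(p+2)$, and choose $K$ so ramified that the $\hat o^i$ can be taken in $Y^j\Sg$. The proof of Lemma \ref{kernel} then gives $V\in Y^jM_2(\cS)$. The derivative of $y=m^*(\beta)-m(\beta)=(l(\beta^p)-l(\varphi\beta))/p$ is, modulo $p$, the product of $Y^p$ and a unit. Let $\varepsilon_1,\varepsilon_2$ be the standard basis vectors. If both formulas held, $\Tr\Res(V^{-1}\varepsilon_2\,\LL(\alpha)\,\dd y)$ would vanish modulo $p$ for every $\alpha$. On Artin--Hasse exponentials, $\LL$ takes all the values $[t]Y^n$ with $t\in k$ and $n\geq1$, so we would have $Y^{p+2}\Pi(\varepsilon_2)=0$. As $\Phi\varepsilon_2=\varepsilon_1$, Lemma \ref{commute} would give $\Pi(Y^j\Sg^2)=0$. But $\Pi$ also vanishes on $p^{-1}Y^{pe+1}\cS^2$, because $v_{pe_0}(p^{-1}Y^{pe+1}V^{-1})>0$. So $\Pi$ would vanish on the columns of $V$, contradicting $\Pi(Va)=a$.

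\end{document}
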